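\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frmm}{\mathfrak{m}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\pt}{c}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[F-thresholds and multiplier ideals]{F-thresholds and multiplier ideals without vanishing theorems}
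\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

We give a short proof of the theorem that relates the F-thresholds of the
reductions mod $p$ of an ideal to its jumping coefficients in characteristic
zero. The proof uses no vanishing theorem.

Let $\fra$ and $J$ be nonzero proper ideals in a regular local ring of
characteristic $p$, with $\fra\subseteq{\rm Rad}(J)$. For $q=p^e$, let
$J^{[q]}$ be the ideal generated by the $q$th powers of the elements of $J$.
Musta\c{t}\u{a}, Takagi and Watanabe define in \cite{MTW}
$$\nu^J_{\fra}(q)=\max\{r\mid\fra^r\not\subseteq J^{[q]}\},\qquad
\pt^J(\fra)=\lim_{q\to\infty}\frac{\nu^J_{\fra}(q)}{q}
=\sup_q\frac{\nu^J_{\fra}(q)}{q}.$$
Suppose now that $\fra$ and $J$ are given by polynomials with integer
coefficients. The comparison theorem says that for large $p$ the F-threshold
$\pt^J(\fra_p)$ of the reduction is at most the corresponding jumping
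coefficient $\lambda_0^J(\fra)$, and that it converges to this number as
$p\to\infty$. In terms of ideals, the test ideals $\tau(\fra_p^{\alpha})$ lie
in the multiplier ideals $\cI(\fra_p^{\alpha})$, with equality when $p$ is
large in terms of $\alpha$. These are Theorems~3.1--3.4 in \cite{MTW}, and we
take them together as the main theorem of that paper. The difficult part is the
inclusion $\cI(\fra_p^{\alpha})\subseteq\tau(\fra_p^{\alpha})$, for which
\cite{MTW} relies on Hara and Yoshida \cite{HY}.

The proofs of this inclusion known to us follow Hara \cite{Ha} and Mehta and
Srinivas \cite{MeS}. One perturbs a divisor on a log resolution to make it
relatively ample, and twists the logarithmic Cartier isomorphism by this
$\QQ$-divisor. A chase through the sheaves of closed and exact forms then
reduces the problem to two families of vanishing statements. One comes from
Serre vanishing. The other is a logarithmic Akizuki--Nakano theorem for
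$\QQ$-divisors, which rests on the decomposition theorem of Deligne and Illusie
\cite{DI} or on Hodge theory. See \cite{BHMM} and \cite{MZ} for versions of this
argument on smooth varieties, and \cite[\S 4]{KW} for a recent use of the method.

We construct the required preimage under the Cartier operator directly. A
section of the multiplier ideal is an $n$-form, which on a chart of the
resolution is $u\,\frac{dy_1}{y_1}\wedge\ldots\wedge\frac{dy_n}{y_n}$.
Replacing $u$ by $u^p$ gives a preimage on this chart. These local preimages
form the first component of an explicit \v{C}ech--de Rham cocycle, and we remove
the other $n$ components one at a time. The point is that the cohomology groups
containing the obstructions need not be zero. Each obstruction disappears if we
give up a fixed power of $\fra$, and this changes the exponent only by $O(1/p)$.
We obtain a constant $C$ such that
$$\cI(\fra_p^{\alpha+C/p})\subseteq\tau(\fra_p^{\alpha})
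\subseteq\cI(\fra_p^{\alpha})$$
for all large $p$ and all $\alpha$ at once (Theorem~\ref{main}). Besides a log
resolution, we use only the Cartier operator on forms of top degree and the
finiteness of coherent cohomology for proper morphisms.

The formula for the cocycle is due to Deligne and Illusie: it defines the map in
their decomposition theorem \cite[2.1 and 4.2]{DI}. We need the formula but not
the theorem, and we check everything that we use. The idea of attacking the
problem with the de Rham complex of a resolution belongs to \cite{Ha} and
\cite{MeS}. An error term of order $1/p$, for a given exponent, was obtained by
Musta\c{t}\u{a} and Zhang \cite[Theorem~B]{MZ} with the method of \cite{HY}. What
we have not seen elsewhere is the direct passage from the cocycle to the test
ideal.

In \S 1 we recall how the Cartier operator computes test ideals, and in \S 2 we
set up the reduction mod $p$. The cocycle is constructed and simplified in \S 3,
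and the comparison follows in \S 4. There we also include the congruence of
\cite{MTW} for the Bernstein-Sato polynomial, whose original proof is already
elementary. The examples in \S 5 show that the order $1/p$ is optimal, and that
a quantifier in \cite[Theorem~3.3]{MTW} has to be read with some care.

\section{Test ideals and the Cartier operator}

Let $(R,\frmm)$ be the localization of $\FF_p[X]=\FF_p[X_1,\ldots,X_n]$ at the
origin, and let $L$ be its fraction field. We write $q=p^e$, with $e\geq 1$. For
$y=(y_1,\ldots,y_n)$ we put $dy=dy_1\wedge\ldots\wedge dy_n$ and
$\dlog y=dy/(y_1\cdots y_n)$.

The Cartier operator is an additive map $T\colon\Omega^n_L\to\Omega^n_L$ that
kills exact forms and satisfies $T(u^p\eta)=uT(\eta)$. If $y$ is any system of
\'etale coordinates on an open subset of a smooth model of $L$, then the
monomials $y^b$ with $0\leq b_\ell\leq p-1$ form a basis of $\cO$ over $\cO^p$,
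and $T(y^bdy)$ is equal to $dy$ if all $b_\ell=p-1$, and to zero otherwise (see
\cite[\S 1.3]{BK}). In particular, $T$ preserves regular forms on every smooth
model, and
\begin{equation}\label{cartier}
T(u^p\dlog y)=u\dlog y.
\end{equation}

We let $T$ act on $R$ by $T(h\,dX)=T(h)\,dX$. Every $h\in R$ can be written as
$\sum_b h_b^qX^b$, where $0\leq b_\ell\leq q-1$ and
$h_b=T^e(h\prod_\ell X_\ell^{q-1-b_\ell})$. Hence for ideals $\frb$ and $J$ of
$R$ we have
\begin{equation}\label{adjoint}
T^e(\frb)\subseteq J\quad\text{if and only if}\quad\frb\subseteq J^{[q]}.
\end{equation}

Let $E=H^n_{\frmm}(R)$, with its Frobenius action $F_E$. The test ideal
$\tau(\fra^{\alpha})$ is defined in \cite{MTW}, following \cite{HY}, as the
annihilator of
$$Z=\{w\in E\mid\fra^{\lceil\alpha p^e\rceil}F_E^e(w)=0
\text{ for all }e\geq 1\}.$$
The following description is well known (see \cite[Proposition~2.22]{BlMS}).

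\begin{lemma}\label{test}
If $\fra\subseteq\frmm$ is a nonzero ideal and $\alpha\geq 0$, then
$$\tau(\fra^{\alpha})=\sum_{e\geq 1}T^e(\fra^{\lceil\alpha p^e\rceil}).$$
Suppose that $\fra\subseteq{\rm Rad}(J)\subseteq\frmm$. If
$\tau(\fra^{\alpha})\subseteq J$, then $\pt^J(\fra)\leq\alpha$, and otherwise
$\pt^J(\fra)\geq\alpha$.
\end{lemma}

\begin{proof}
Let $\frb$ denote the sum. Flatness of Frobenius gives
$\Ann_R(F_E^e(w))=(\Ann_Rw)^{[p^e]}$, so $Z=\Ann_E\frb$ by (\ref{adjoint}).
Since $E$ is the injective hull of $R/\frmm$, we get $\Ann_RZ=\frb$. By
(\ref{adjoint}) again, $\frb\subseteq J$ if and only if
$\nu^J_{\fra}(q)<\alpha q$ for every $q$. This gives the last assertion.
\end{proof}

\section{Reduction mod $p$}

From now on $A$ is obtained from $\ZZ$ by inverting a nonzero integer, and
$\fra\subseteq(X_1,\ldots,X_n)$ is a nonzero ideal of $A[X]$. For an ideal
$\frb$ of $A[X]$ we put $\frb_p=\frb R$. All our statements concern large
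primes, so we may invert finitely many more primes in $A$. In particular, we
assume that $n!$ is invertible.

By \cite{Hi}, there is a log resolution of $\fra\QQ[X]$ that is an isomorphism
away from the zero set of this ideal. After spreading out, we have a projective
birational morphism $\pi\colon Y\to\A^n_A$, an isomorphism away from $V(\fra)$,
such that $Y$ is smooth over $A$ and $\fra\cO_Y=\cO_Y(-D)$, where
$D=\sum_\mu a_\mu D_\mu$ has simple normal crossings over $A$. We may also assume
that $Y$ has a finite affine cover $(U_i)_{i\in I}$, with \'etale coordinates
$y_i=(y_{i1},\ldots,y_{in})$ on $U_i$, such that
\begin{itemize}
\item[$(*)$] each $D_\mu$ meeting $U_i$ is defined there by one of the
$y_{i\ell}$, and the other coordinates are invertible on $U_i$.
\end{itemize}
Indeed, at a closed point of $Y_{\QQ}$ one takes parameters adapted to $D$, adds
$1$ to those that do not define a component, and shrinks the neighborhood.

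For $p\gg 0$ the fiber $Y_p$ is a smooth variety with function field $L$, and it
meets every $U_i$. We keep the same notation for the restrictions to $Y_p$ of
our divisors, locally free sheaves and charts.

The relative canonical divisor of $\pi$ is the divisor of $\pi^*dX$. The
multiplier ideal $\cI(\fra^{\alpha})\subseteq A[X]$ is therefore given by
$$\cI(\fra^{\alpha})\,dX=H^0\big(Y,\Omega^n_{Y/A}(-\lfloor\alpha D\rfloor)\big).$$
The same formula on $Y_p$, followed by localization at the origin, defines
$\cI(\fra_p^{\alpha})\subseteq R$. For $m\geq 0$ we put
$$\cF^j_m=\Omega^j_{Y/A}(\log D_{\rm red})(-mD).$$
On $U_i$, the sheaf $\cF^1_0$ is free with basis the $dy_{i\ell}/y_{i\ell}$, and
$D$ is defined by a monomial. It follows that $d\cF^j_m\subseteq\cF^{j+1}_m$.

We use the finiteness theorem in the following form \cite[3.3.2]{EGA}. If $\cG$
is a coherent sheaf on a scheme $Y$ proper over a Noetherian ring, and $\fra$ is
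an ideal of this ring, then
$$M^k(\cG)=\bigoplus_{m\geq 0}H^k(Y,\fra^m\cG)$$
is a finitely generated graded module over the Rees algebra
$\bigoplus_m\fra^mt^m$.

\begin{lemma}\label{uniform}
There is a positive integer $N$ such that for $p\gg 0$ the following hold for
all $\alpha\geq 0$ and all $m\geq 0$.
\begin{enumerate}
\item $\cI(\fra_p^{\alpha})=\cI(\fra^{\alpha})_p$.
\item $H^0(Y_p,\cF^n_{m+N})\subseteq\fra_p^m\,dX$.
\item The natural map $H^k(Y_p,\cF^j_{m+N})\to H^k(Y_p,\cF^j_m)$ is zero for all
$k\geq 1$ and all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cG$ be locally free, so that $\fra^m\cG=\cG(-mD)$. The finitely generated
module $\bigoplus_kM^k(\cG)$ has finitely many associated primes, so it has no
$p$-torsion for $p\gg 0$. For such $p$, the long exact sequence for
multiplication by $p$ gives
$$H^k(Y_p,\cG(-mD))=H^k(Y,\cG(-mD))\otimes_A\FF_p
\quad\text{for all }k\text{ and }m.$$
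Applying this to the finitely many sheaves
$\Omega^n_{Y/A}(-\lfloor\beta D\rfloor)$ with $0\leq\beta<1$ gives (1).
Applying it to the $\cF^j_0$, we see that it is enough to prove (2) and (3) on
$Y$.

Let $M'=M^0(\cF^n_0)$, and let $M$ be the direct sum of the $M^k(\cF^j_0)$ with
$k\geq 1$. Choose $r\geq 1$ such that both are generated in degrees $\leq r$.
Since $\pi$ is an isomorphism away from $V(\fra)$, each generator of $M$ is
killed by a power of $\fra$. After increasing $r$, we may assume that
$\fra^rM=0$. We take $N=2r$.

The elements of $M'_r$ are regular $n$-forms on $Y$. They lie in $A[X]\,dX$,
because $\pi$ is an isomorphism over the complement of a subset of codimension
at least two. Hence
$M'_{m+2r}=\fra^{m+r}t^{m+r}M'_r$ is contained in $\fra^m\,dX$, which gives (2).
Similarly, $M_{m+2r}$ is spanned by the elements $ht^r\cdot w$, with
$h\in\fra^r$ and $w\in M_{m+r}$. The natural map $M_{m+2r}\to M_{m+r}$ takes such
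an element to $hw=0$, and the map in (3) factors through it.
\end{proof}

\section{A cocycle of differential forms}

Fix a prime $p>n$ as in Lemma~\ref{uniform}. Let $\cB^{k,j}$ be the set of
families $(z_{i_0\ldots i_k})$ of elements of $\Omega^j_L$, indexed by
$I^{k+1}$. The sum $\cB=\bigoplus_{k,j}\cB^{k,j}$ is a differential graded
algebra, namely the tensor product of the algebra of $\FF_p$-valued cochains on
$I$ with the de Rham algebra of $L$. Explicitly, if $\delta$ is the \v{C}ech
differential, then for $z\in\cB^{k,j}$ and $z'\in\cB^{k',j'}$ we have
$$\dd z=\delta z+(-1)^kdz,\qquad
(zz')_{i_0\ldots i_{k+k'}}
=(-1)^{jk'}z_{i_0\ldots i_k}\wedge z'_{i_k\ldots i_{k+k'}}.$$
A \emph{cocycle} is an element killed by $\dd$. Products of cocycles are
cocycles, and so are their multiples by $p$th powers in $L$.

We say that an element of $\cB$ has \emph{order} $\geq m$ if each of its entries
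$z_{i_0\ldots i_k}\in\Omega^j_L$ is a section of $\cF^j_m$ over
$U_{i_0}\cap\ldots\cap U_{i_k}$. This condition is preserved by $\dd$.

The construction in the next proof is the one from \cite{DI}.

\begin{lemma}\label{cocycle}
Let $\eta\in\Omega^n_L$, and write $\eta=u_i\dlog y_i$ for each $i\in I$. If
$u_i^p\in\Gamma(U_i,\cO_{Y_p}(-mD))$ for all $i$, then there is a cocycle of
total degree $n$ and order $\geq m$ whose component in $\cB^{0,n}$ is
$(u_i^p\dlog y_i)_i$.
\end{lemma}

\begin{proof}
Since the coordinates are \'etale, Frobenius lifts uniquely to an endomorphism
$\varphi_i$ of $U_i\otimes\ZZ/p^2\ZZ$ with $\varphi_i(y_{i\ell})=y_{i\ell}^p$. It
acts on the functions on every open subset, and hence on the local ring
$\widetilde{L}$ of $Y\otimes\ZZ/p^2\ZZ$ at its generic point. For
$a\in\widetilde{L}$, write $\varphi_i(a)=a^p+p\gamma_i(a)$ with
$\gamma_i(a)\in L$, so that $\gamma(a)\in\cB^{0,0}$. Viewing the closed form
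$a^{p-1}da\in\Omega^1_L$ as a constant family, we get a cocycle of degree one
$$\Delta(a)=a^{p-1}da+\dd\gamma(a).$$
Its entries are $d\varphi_i(a)/p$ and $(\varphi_j(a)-\varphi_i(a))/p$. The
$\varphi_i$ are ring homomorphisms lifting Frobenius, so $\Delta$ is additive and
$\Delta(ab)=a^p\Delta(b)+b^p\Delta(a)$. Being additive, it factors through
$\widetilde{L}/p=L$. By the universal property of differentials, there is an
additive map $\xi$ from $\Omega^1_L$ to cocycles of degree one, with
$\xi(da)=\Delta(a)$ and $\xi(u\theta)=u^p\xi(\theta)$. The expression
$$\Xi(\theta_1\wedge\ldots\wedge\theta_n)
=\frac{1}{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\,
\xi(\theta_{\sigma(1)})\cdots\xi(\theta_{\sigma(n)})$$
is alternating, and it is $p$-linear in each $\theta_\ell$. It therefore defines
a $p$-linear map $\Xi$ from $\Omega^n_L$ to cocycles of degree $n$. We show that
$\Xi(\eta)$ has the required properties.

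Fix $i$, let $a=y_{i\ell}$, and write $\varphi_j(a)=a^p(1+pv_j)$ for $j\in I$.
Then
\begin{equation}\label{log}
\xi(da/a)=da/a+\dd v,\qquad v_i=0.
\end{equation}
Moreover, $v_j$ is regular on $U_i\cap U_j$. Indeed, by $(*)$ we have either
$a=w$ or $a=wy_{j\ell'}$ on this set, with $w$ invertible, and in both cases
$1+pv_j=\varphi_j(w)/w^p$.

Consider an entry of $\Xi(\eta)$ with indices $i_0,\ldots,i_k$. We compute it
from $\Xi(\eta)=u_i^p\,\Xi(\dlog y_i)$, with $i=i_0$. By (\ref{log}), it is
$u_i^p$ times an $\FF_p$-linear combination of products of terms of the form
$da/a+dv_j$ and $v_{j'}-v_j$, with $j,j'\in\{i_0,\ldots,i_k\}$. On
$U_{i_0}\cap\ldots\cap U_{i_k}$ these terms are sections of $\cF^1_0$ and
$\cF^0_0$, respectively. Hence $\Xi(\eta)$ has order $\geq m$. Since $v_i=0$, its
entry with the single index $i$ is $u_i^p\dlog y_i$.
\end{proof}

We now replace a cocycle by a single form, with a loss of order that does not
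depend on $p$.

\begin{lemma}\label{descent}
Let $m\geq 0$, and let $z$ be a cocycle of total degree $n$ and order
$\geq m+(n+1)N$, with component $(z_i)_i$ in $\cB^{0,n}$. Then there is
$h\in\fra_p^m$ such that $h\,dX-z_i\in d\Omega^{n-1}_L$ for every $i$.
\end{lemma}

\begin{proof}
Suppose that $z^0+\ldots+z^k$ is a cocycle of order $\geq s+N$, where
$z^\ell\in\cB^{\ell,n-\ell}$, $k\geq 1$ and $s\geq 0$. Then $\delta z^k=0$.
Our affine cover computes coherent cohomology, so Lemma~\ref{uniform}(3) gives
$w\in\cB^{k-1,n-k}$ of order $\geq s$ with $\delta w=z^k$. Subtracting $\dd w$
removes $z^k$, changes $z^{k-1}$ by exact forms, and leaves a cocycle of order
$\geq s$.

We apply this to $z$ for $k=n,\ldots,1$. The result is a cocycle in $\cB^{0,n}$
of order $\geq m+N$, whose entries differ from the $z_i$ by exact forms. Such a
cocycle is a global section of $\cF^n_{m+N}$, and we conclude by
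Lemma~\ref{uniform}(2).
\end{proof}

\section{The comparison with characteristic zero}

We begin with the statement about ideals, which contains Theorems~3.1 and 3.2 in
\cite{MTW}.

\begin{theorem}\label{main}
There are integers $C$ and $p_0$ such that for all primes $p\geq p_0$ and all
real $\alpha\geq 0$ we have
$$\cI(\fra_p^{\alpha+C/p})\subseteq\tau(\fra_p^{\alpha})
\subseteq\cI(\fra_p^{\alpha}).$$
In particular, for each $\alpha$ we have
$\tau(\fra_p^{\alpha})=\cI(\fra_p^{\alpha})$ for all $p\gg 0$.
\end{theorem}

\begin{proof}
Let $p_0>n$ be such that Lemma~\ref{uniform} applies to all $p\geq p_0$, and let
$C=(n+1)N+1$.

For the second inclusion we use the standard argument (see
\cite[Proposition~4.3]{BHMM}). If $h\in\fra^{\lceil\alpha q\rceil}\FF_p[X]$, then
$h\,dX$ is a section of $\Omega^n_{Y_p}(-q\lfloor\alpha D\rfloor)$. As $T^e$
preserves regular forms and $T^e(u^q\eta)=uT^e(\eta)$, the form $T^e(h\,dX)$ is a
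section of $\Omega^n_{Y_p}(-\lfloor\alpha D\rfloor)$. We localize and apply
Lemma~\ref{test}.

For the first inclusion, let $m=\lceil\alpha p\rceil$ and $s=m+(n+1)N$, so that
$s/p\leq\alpha+C/p$. It is enough to show that $g\in\tau(\fra_p^{\alpha})$
whenever $\eta=g\,dX$ is a global section of
$\Omega^n_{Y_p}(-\lfloor sD/p\rfloor)$. Write $\eta=u_i\dlog y_i$. Since
$\dlog y_i$ has a simple pole along $D_\mu\cap U_i$, the regular function $u_i$
vanishes there to order at least $\lfloor sa_\mu/p\rfloor+1>sa_\mu/p$. Hence
$u_i^p$ is a section of $\cO_{Y_p}(-sD)$. Lemmas~\ref{cocycle} and \ref{descent}
give $h\in\fra_p^m$ such that $h\,dX-u_i^p\dlog y_i$ is exact. By
(\ref{cartier}),
$$T(h\,dX)=T(u_i^p\dlog y_i)=u_i\dlog y_i=g\,dX.$$
Therefore $g\in T(\fra_p^{\lceil\alpha p\rceil})\subseteq\tau(\fra_p^{\alpha})$.

The last assertion holds because, for fixed $\alpha$ and $p\gg 0$, we have
$\lfloor(\alpha+C/p)D\rfloor=\lfloor\alpha D\rfloor$.
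\end{proof}

\begin{remark}
The two statements from \cite{MTW} are not affected by our special choice of
resolution. The proof of the second inclusion works on any log resolution. The
multiplier ideal over $\QQ$ is independent of the resolution, and hence so is
$\cI(\fra_p^{\alpha})$ for fixed $\alpha$ and $p\gg 0$.
\end{remark}

We turn to thresholds. Let $J\subseteq(X_1,\ldots,X_n)$ be an ideal of $A[X]$
with $\fra\subseteq{\rm Rad}(J)$. We put
$$J'=J\QQ[X]_{(X_1,\ldots,X_n)}\cap A[X],\qquad
\lambda^J_0(\fra)=\min\{\alpha>0\mid\cI(\fra^{\alpha})\subseteq J'\}.$$
There is $h\in A[X]$ with $h(0)\neq 0$ and $hJ'\subseteq J$, so $J_p=J'_p$ for
all but finitely many $p$. When $J=(X_1,\ldots,X_n)$ we have $J'=J$, and
$\lambda^J_0(\fra)$ is the log canonical threshold at the origin. We write
$\pt^J(\fra_p)$ and $\nu^J_{\fra}(p^e)$ for the invariants of $\fra_p$ with
respect to $J_p$.

The next result gives Theorems~3.3 and 3.4 in \cite{MTW}. The condition
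$J_p=J'_p$ is not stated there, but Example~\ref{quantifier} shows that it cannot
simply be omitted if the bound on $p$ is to be independent of $J$.

\begin{theorem}\label{thresholds}
Let $C$ and $p_0$ be as in the proof of Theorem~\ref{main}.
\begin{enumerate}
\item If $p\geq p_0$, then $\pt^J(\fra_p)\leq\lambda^J_0(\fra)$ for every $J$ as
above with $J_p=J'_p$.
\item For every $J$ as above and all $p\gg 0$, we have
$$\lambda^J_0(\fra)-\frac{C}{p}\leq\pt^J(\fra_p)\leq\lambda^J_0(\fra).$$
In particular, $\lim_{p\to\infty}\pt^J(\fra_p)=\lambda^J_0(\fra)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda=\lambda^J_0(\fra)$. Theorem~\ref{main} and Lemma~\ref{uniform}(1)
give $\tau(\fra_p^{\lambda})\subseteq\cI(\fra^{\lambda})_p\subseteq J'_p$. By
Lemma~\ref{test}, this proves (1) and the upper bound in (2).

Choose $\beta\in(0,\lambda)$ such that $\lfloor\alpha D\rfloor$ is constant for
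$\alpha\in[\beta,\lambda)$, and choose $g\in\cI(\fra^{\beta})\smallsetminus J'$.
By Krull's Intersection Theorem, for some $r$ there is a linear form on
$\QQ[X]/(X_1,\ldots,X_n)^r$ that kills $J$ and takes $g$ to $1$. For $p\gg 0$ we
can reduce this form mod $p$, so the image of $g$ is not in $J_p$. On the other
hand, if $p\geq p_0$ and $C/p\leq\beta$, this image lies in
$\cI(\fra_p^{\alpha})\subseteq\tau(\fra_p^{\alpha-C/p})$ for every
$\alpha\in[\beta,\lambda)$. Lemma~\ref{test} gives
$\pt^J(\fra_p)\geq\alpha-C/p$, and we let $\alpha$ tend to $\lambda$.
\end{proof}

\medskip

For completeness, we include the other link with characteristic zero found in
\cite[Proposition~3.11]{MTW}. It is independent of the above. The argument is the
one given there, shortened only by working over $\QQ$ instead of an auxiliary
ring of coefficients.

Let $f_1,\ldots,f_r$ be nonzero generators of $\fra$, and let $b=b_{\fra,0}$ be
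the Bernstein-Sato polynomial at the origin. By \cite{BuMS}, it has rational
coefficients and satisfies a formal identity
\begin{equation}\label{functional}
h\cdot b(s_1+\ldots+s_r)\prod_if_i^{s_i}
=\sum_cP_c\bullet\prod_{c_j<0}\binom{s_j}{-c_j}\prod_if_i^{s_i+c_i}.
\end{equation}
Here $h\in\CC[X]$ has $h(0)=1$, the $P_c$ lie in $\CC[s,X,\partial_X]$, and $c$
runs over finitely many vectors in $\ZZ^r$ with $\sum_jc_j=1$.

\begin{proposition}
If $p\gg 0$, then $b(\nu^J_{\fra}(p^e))=0$ in $\FF_p$ for every $J$ as above and
every $e\geq 1$.
\end{proposition}

\begin{proof}
Apply a $\QQ$-linear retraction $\CC\to\QQ$ to the coefficients in
(\ref{functional}). After enlarging $A$, we may then assume that the identity is
defined over $A$. Substitute for the $s_i$ nonnegative integers with sum
$m=\nu^J_{\fra}(p^e)$. The terms with some $s_j+c_j<0$ vanish, because their
binomial coefficient does. Mod $p$ the other terms lie in $J_p^{[p^e]}$, since
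this ideal contains $\fra_p^{m+1}$ and is stable under the partial derivatives.
As $h$ is a unit in $R$, we get $b(m)\fra_p^m\subseteq J_p^{[p^e]}$. By the
definition of $m$, this forces $b(m)=0$ in $\FF_p$.
\end{proof}

\section{Examples}

\begin{example}
Let $\fra=(X_1^2+X_2^3)$ and $J=(X_1,X_2)$, so that $\lambda^J_0(\fra)=\frac56$.
By \cite[Example~4.3]{MTW}, we have $\pt^J(\fra_p)=\frac56-\frac{1}{6p}$ for all
odd primes $p\equiv 2$ (mod $3$). Hence the term $C/p$ in Theorems~\ref{main} and
\ref{thresholds} cannot be replaced by one of smaller order.
\end{example}

\begin{example}\label{quantifier}
Let $n=1$ and $\fra=(X)$. Given a prime $p$ not invertible in $A$, take
$J=(pX,X^2)$. We have $J'=(X)$, so $\lambda^J_0(\fra)=1$. On the other hand
$J_p=(X^2)$, so $\pt^J(\fra_p)=2$. Thus there is no prime for which the upper
bound holds for every $J$. One has either to let the bound on $p$ depend on $J$,
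or to exclude the ideals $J$ with bad reduction at $p$.
Theorem~\ref{thresholds} covers both readings of \cite[Theorem~3.3]{MTW}.
\end{example}

\end{document}
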